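\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\og}{\overline{g}}
\newcommand{\KK}{\mathring{\mathcal{K}}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title[Constraints at de Sitter infinity and their realization]{The constraints at the conformal boundary of asymptotically de Sitter spacetimes and their realization by matter fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on the boundary geometry and the leading stress-energy tensor of a smooth asymptotically de Sitter spacetime, in every dimension $d\geq4$ and for every decay rate $q$. Under the dominant energy condition, matter with $q>2d-4$ vanishes near infinity. We then show that the constraints are also sufficient for physical matter. In four dimensions, for every $q\geq0$, all data that obey the constraints and a strict energy inequality are attained by exact solutions of the Einstein equations coupled to finitely many scalar and form fields. The same holds in higher dimensions for an explicit range of $q$. The fields are constructed with the Nash embedding theorem.
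\end{abstract}

\maketitle

\section{Introduction}

When the cosmological constant $\Lambda$ is positive, conformal infinity is a spacelike hypersurface $\Sigma$, and one can try to describe a spacetime by data on it. In vacuum this is well understood. The data are a metric and a trace-free tensor with prescribed divergence \cite{St,FG,Re}, and all such data are attained by solutions \cite{F86,An,RS,Hi}.

With matter, the Einstein equations tie the geometry of $\Sigma$ to the asymptotics of the stress-energy tensor $\tT$ \cite{ABK,FS}. Gover and Kopi\'nski \cite{GK} expressed these ties through the conformal fundamental forms of \cite{BGW}. They treated four dimensions and $\tT=O(\Omega^q)$ with $q\in\{0,1,2\}$, where $\Omega$ defines $\Sigma$, and obtained a partial characterization by necessary conditions. Kopi\'nski and Valenti \cite{KV} recently found necessary conditions in all dimensions for projective compactifications. In the other direction, regular conformal field equations are known in four dimensions for Maxwell and Yang--Mills fields \cite{F91}, radiation \cite{LV}, a scalar field of one particular mass \cite{F15} and dust \cite{F17}. Those works start from data for a given matter field. Here we start from the stress-energy tensor on $\Sigma$, determine which ones can occur, and construct fields that produce them.

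Let $d=m+1\geq4$, normalize $\Lambda=m(m-1)/2$, and let $\Sigma$ be closed. Suppose that the spacetime has a smooth conformal extension and decay rate $q\geq-1$ (Definition \ref{def}). For each metric $\og$ in the conformal class of $\Sigma$ we can write
\begin{equation}\label{nf}
\tg=r^{-2}(-\dd r^2+h),\qquad h\sim\og+\sum_{l\geq1}r^lh_l,\qquad \tT=r^q\tau ,
\end{equation}
with $\tau$ smooth. The \emph{asymptotic data} are $(\og,D,\mu,j,s)$, where $D$ is the trace-free part of $h_m$ and, along $\Sigma$,
\[
\mu=\tau(\partial_r,\partial_r),\qquad j=\tau(\partial_r,\cdot)|_{T\Sigma},\qquad s=\tau|_{T\Sigma\times T\Sigma}.
\]
For $d=4$ and $q\geq1$, $D$ is a multiple of the fourth conformal fundamental form of \cite{GK}. Section \ref{seceq} defines a trace-free tensor $\mathcal O$ and a one-form $\mathcal Q$ that depend only on $\og$. Both vanish when $d$ is even. When $d$ is odd, $\mathcal O$ is a non-zero multiple of the Fefferman--Graham obstruction tensor. Throughout,
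\[
k:=q+2 .
\]

\begin{theorem}\label{th1}
Let $q\geq-1$. A tuple $(\og,D,\mu,j,s)$ is the asymptotic data set of a spacetime with decay rate $q$ if and only if
\begin{align}
&\tr s=(k-m)\mu,\qquad (k-m-1)\,j=0, \label{c1}\\
&s=\mathcal O\quad\text{if } k=m, \label{c2}\\
&\mathcal O=0\quad\text{and}\quad \tfrac m2\dv D+\mathcal Q=j\quad\text{if } k>m. \label{c3}
\end{align}
For $k\neq m$, the conformal fundamental form of order $q+3$ satisfies
\begin{equation}\label{ff}
k(k-m)\,\KK^{(q+3)}=2\mathring s .
\end{equation}
\end{theorem}

We call data satisfying \eqref{c1}--\eqref{c3} \emph{admissible}. For $q<2d-4$ we call them \emph{dominant} if $\tau(v,v')>0$ along $\Sigma$ for all non-zero future causal vectors $v,v'$. When $j=0$ this says $-\mu\og<s<\mu\og$. For $q=2d-4$ the strict inequality contradicts \eqref{c1}, and dominant will mean $\mu>0$ and $s=\mu\og$.

\begin{theorem}\label{th2}
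Suppose that $\tT$ obeys the dominant energy condition near $\Sigma$. If $q>2d-4$, then $\tT=0$ near $\Sigma$. If $q\leq 2d-4$ and $k\neq m$, then
\begin{equation}\label{ineq}
-k\,\mu\,\og\ \leq\ \tfrac m2\,k(k-m)\,\KK^{(q+3)}\ \leq\ (2m-k)\,\mu\,\og .
\end{equation}
Conversely, for $-1\leq q\leq2d-4$, all admissible dominant data are attained by a spacetime obeying the dominant energy condition.
\end{theorem}

In these two theorems $\tT$ is defined by the metric and need not come from any field. The main result removes this objection.

\begin{theorem}\label{th3}
Let $0\leq q\leq 2d-4$, and let $(\og,D,\mu,j,s)$ be admissible and dominant. In each of the following cases the data are attained by an exact solution, smoothly conformally extendible to $\Sigma$, of the Einstein equations coupled to finitely many fields.
\begin{itemize}
\item[(a)] $q$ is even, and either $d$ is even or $q\geq d-1$. The fields are free massless $p$-form field strengths with $2p=k$.
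\item[(b)] $q$ is odd and $q\geq d-1$. The fields are $p$- and $(p+1)$-form field strengths with $2p+1=k$, coupled to one massless dilaton.
\item[(c)] $d$ is even and $q=d-3$. The fields are free complex Klein--Gordon fields of any fixed mass greater than $m/2$.
\end{itemize}
\end{theorem}

For $d=4$ these cases cover $q=0,1,2,3,4$, which by Theorem \ref{th2} are all the non-vacuum rates with $q\geq0$. In particular we obtain a converse to the main theorem of \cite{GK} for each rate considered there. A sample consequence is the following.

\begin{corollary}\label{cor}
Let $K$ and $D$ be arbitrary trace-free symmetric tensors on a closed Riemannian three-manifold $(\Sigma,\og)$. There is an Einstein--massless scalar solution with boundary data $(\og,D)$ and $\KK^{(3)}=K$. There is also an Einstein--Maxwell solution, with gauge group $U(1)^N$ for some $N$, with boundary data $(\og,D)$ and $\KK^{(5)}=K$.
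\end{corollary}

\begin{remark}
Theorem \ref{th1} is proved by the recursion of \cite{St,FG,Re} with a source. The rigidity in Theorem \ref{th2} is a weighted form of Hawking's conservation theorem \cite[\S4.3]{HE}. That a dominant tensor at a point is a sum of stress tensors of simple forms is due to Bergqvist and Senovilla \cite{BS}. The new step in Theorem \ref{th3} is to obtain such a decomposition globally, with forms of the degree dictated by $q$ that solve the Maxwell constraints. We pass from formal to exact solutions by the method of Hintz \cite{Hi}. For $d=4$ and $q=1$, solutions with prescribed asymptotic data were already obtained with dust in \cite{F17}.
\end{remark}

Section \ref{secprel} collects preliminaries, and Section \ref{seceq} analyses the Einstein equations in the form \eqref{nf}. Section \ref{secff} discusses the fundamental forms and proves Theorems \ref{th1} and \ref{th2}. Section \ref{secmat} proves Theorem \ref{th3}. The last section lists what remains open.

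\subsection*{Notation and conventions}
The signature is $(-,+,\dots,+)$, and $\Sigma$ is taken to lie in the future. A ring denotes a trace-free part, and a subscript $l$ denotes the coefficient of $r^l$. A smooth field is \emph{flat} if it vanishes to infinite order on $\Sigma$. We put $\theta=r\partial_r$. The inner product on forms makes wedge products of orthonormal spacelike covectors orthonormal. For a $p$-form $F$ and a metric $g$,
\[
\sT[F]_{ab}:=\langle i_aF,i_bF\rangle-\tfrac12\langle F,F\rangle\,g_{ab}.
\]
For a multivector density $X$ on $\Sigma$, $(\dv X)^{i_2\dots i_p}=\partial_iX^{ii_2\dots i_p}$, so that $\dv\dv X=0$. A form $\eta$ is coclosed exactly when $\dv(\sqrt{\og}\,\eta^\sharp)=0$.

\section{Preliminaries}\label{secprel}

\begin{definition}\label{def}
Let $M$ be a manifold with closed boundary $\Sigma$ and defining function $\Omega$. A Lorentzian metric $\tg$ on its interior is asymptotically de Sitter with decay rate $q\in\{-1,0,1,\dots\}$ if $\Omega^2\tg$ extends to a smooth Lorentzian metric on $M$ and
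\[
\tT:=\widetilde{\Ric}-\tfrac12\widetilde R\,\tg+\Lambda\tg
\]
is $\Omega^q$ times a smooth tensor on $M$.
\end{definition}

We do not require this smooth tensor to be non-zero on $\Sigma$. With $g=\Omega^2\tg$ one has $\Omega^2\tT=\Lambda(|\dd\Omega|_g^2+1)g+O(\Omega)$. Hence $q\geq-1$ is equivalent to $|\dd\Omega|_g^2=-1$ on $\Sigma$, and the definition covers every smooth extension for which $\tT^a{}_b\to0$. The normal form \eqref{nf} follows by solving the non-characteristic equation $|\dd r|^2_{r^2\tg}=-1$, as in \cite{GL}.

\subsection*{Wave equations with flat sources}
We use the following result of Hintz \cite[Propositions 3.1 and 3.2]{Hi}.

\begin{proposition}\label{hintz}
Let $g_0=-\dd r^2+\og+O(r)$ be a smooth metric on $[0,1)\times\Sigma$. Consider a system for a section $U$ of a vector bundle which locally reads
\begin{equation}\label{wave}
r^2G^{ab}(r,x,U)\,\partial_a\partial_bU+\mathcal N(r,x,U,r\partial U)=0 .
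\end{equation}
Assume that $G$ and $\mathcal N$ are smooth up to $r=0$, that $G(r,x,0)=g_0^{-1}$, and that $\mathcal N(r,x,0,0)$ is flat. Then there is a unique flat solution near $\Sigma$. In particular, a flat solution of a linear homogeneous system of this type vanishes near $\Sigma$.
\end{proposition}

In \cite{Hi} this is stated on truncated cones over coordinate balls. The local solutions patch together by uniqueness.

\section{The Einstein equations in normal form and their consequences}\label{seceq}

For a metric of the form \eqref{nf}, put $L=\tfrac12h^{-1}\theta h=O(r)$ and
\[
\rho=r^2\tT_{rr},\qquad J_i=r\tT_{ri},\qquad S^i{}_j=r^2h^{il}\tT_{lj}.
\]
These are the energy density, momentum density and stress measured by the unit normal $-r\partial_r$. With $t=-\log r$ we have $\tg=-\dd t^2+r^{-2}h$, and the slices have shape operator $1-L$. The Gauss and Codazzi equations and the trace-free part of the evolution equation read
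\begin{align}
2\rho&=-2(m-1)\tr L+(\tr L)^2-\tr(L^2)+r^2R_h, \label{H}\\
J&=\dv L-\dd\tr L, \label{M}\\
\mathring S&=(\theta-m+\tr L)\mathring L+r^2\mathring{\Ric}_h. \label{S}
\end{align}
Here all operations refer to $h$. The components of any symmetric tensor that is divergence-free for $\tg$ satisfy
\begin{align}
\theta\rho&=(m-\tr L)\rho+\tr S-\tr(LS)+r^2\dv J, \label{C1}\\
\theta J&=(m-\tr L)J+\dv S. \label{C2}
\end{align}

Write $\mathring S_l$ for the $\og$-trace-free part of the coefficient of $r^l$ in $h\mathring S$. Then $\mathring S=O(r^k)$ if and only if $\mathring S_l=0$ for all $l<k$.

\begin{lemma}\label{rec}
For $l\geq1$,
\[
\rho_l=-\tfrac12(m-1)\,l\,\tr h_l+\dots,\qquad \mathring S_l=\tfrac12\,l(l-m)\,\mathring h_l+\dots,
\]
where the dots depend only on $\og,h_1,\dots,h_{l-1}$. Hence $\og$, $D$, the $\rho_l$, and the $\mathring S_l$ with $l\neq m$ may be prescribed freely, and they determine the Taylor series of $h$.
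\end{lemma}

\begin{proof}
The coefficient of $r^l$ in $L$ is $\frac l2\og^{-1}h_l$ plus terms of lower order. Insert this in \eqref{H} and \eqref{S}.
\end{proof}

Let $h^0$ be the series with data $(\og,D)$ for which all $\rho_l$, and all $\mathring S_l$ with $l\neq m$, vanish. Define $\mathcal O$ and $\mathcal Q$ to be $\mathring S_m$ and $J_m$ for this series when $D=0$. For general $D$, Lemma \ref{rec} and \eqref{M} give
\begin{equation}\label{res}
\mathring S_m=\mathcal O,\qquad J_m=\tfrac m2\dv D+\mathcal Q\qquad\text{for } h^0 .
\end{equation}
The right-hand sides of \eqref{H}--\eqref{S} are even in $r$ when $h$ is. So $h^0_l=0$ for odd $l<m$, and if $m$ is odd then $\tr h^0_m=0$, $\mathcal O=0$ and $\mathcal Q=0$. If $m$ is even, $\mathcal O$ is the obstruction to continuing the vacuum series, which is the Fefferman--Graham tensor up to a constant \cite{FG}.

The remaining components are controlled by conservation.

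\begin{lemma}\label{bianchi}
Let $1\leq k\leq\infty$. Let $(\rho,J,S)$ be power series satisfying \eqref{C1} and \eqref{C2}, with $\rho=O(r^k)$ and $\mathring S=O(r^k)$. If $k\leq m+1$ or $J_m=0$, then $J=O(r^{k-1})$ and $S=O(r^k)$.
\end{lemma}

\begin{proof}
Write $S=\mathring S+P\cdot1$, so that $\tr S-\tr(LS)=(m-\tr L)P-\tr(L\mathring S)$. Suppose that $J=O(r^l)$ with $0\leq l\leq k-2$. Then \eqref{C1} gives $P=O(r^{l+2})$, and \eqref{C2} gives $(l-m)J_l=0$. By the hypothesis, $J_l=0$. Induction yields $J=O(r^{k-1})$, and \eqref{C1} then yields $P=O(r^k)$.
\end{proof}

\section{The conformal fundamental forms of the conformal boundary}\label{secff}

\subsection*{Constraints on the data}
For a spacetime with decay rate $q$,
\[
\rho=r^k\mu+O(r^{k+1}),\qquad J=r^{k-1}j+O(r^k),\qquad hS=r^ks+O(r^{k+1}).
\]
By Lemma \ref{rec}, $h=h^0+r^k\kappa+O(r^{k+1})$ with
\begin{equation}\label{trk}
\tr\kappa=-\frac{2\mu}{(m-1)k}.
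\end{equation}
For $k\neq m$ we define $\KK^{(q+3)}:=\mathring\kappa$. The name is justified below.

\begin{proof}[Proof of Theorem \ref{th1}]
The coefficient of $r^k$ in \eqref{C1} and that of $r^{k-1}$ in \eqref{C2} give \eqref{c1}. For $k\neq m$, Lemma \ref{rec} gives \eqref{ff}. If $k=m$, then $\tr s=0$ and $\mathring s=\mathring S_m=\mathcal O$, which is \eqref{c2}. If $k>m$, then $h$ and $h^0$ agree through order $m$, while $\mathring S_m=0$ and $J_m=j$. (For $k>m+1$ both $J_m$ and $j$ are zero.) Now \eqref{res} gives \eqref{c3}.

Conversely, take admissible data. By Lemma \ref{rec} there is a polynomial $h$ with the given $\og$ and $D$ such that
\begin{itemize}
\item $\rho=r^k\mu+O(r^{k+1})$,
\item $\mathring S_l=0$ for $l<k$ with $l\neq m$,
\item $\mathring S_k=\mathring s$ if $k\neq m$.
\end{itemize}
By \eqref{res}, \eqref{c2} and \eqref{c3}, the last two statements hold for the index $m$ as well, and $J_m=0$ if $k>m+1$. Lemma \ref{bianchi} shows that \eqref{nf} has decay rate $q$. Its data have the required $\og$, $D$, $\mu$ and $\mathring s$. They are admissible by the first part of the proof, and this fixes $\tr s$ and $j$.
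\end{proof}

For $k\leq m$ the tensor $D$ is unconstrained, and its divergence only determines the subleading flux $J_m$. For $k=m$, equations \eqref{M} and \eqref{trk} give
\begin{equation}\label{Jm}
J_m=\tfrac m2\dv D+\mathcal Q+\tfrac1m\,\dd\mu .
\end{equation}

\subsection*{Conformal invariance}

\begin{proposition}
For $k\neq m$, the tensor $\KK^{(q+3)}$ is a trace-free tensor density of weight $-q$ that depends only on the embedding of $\Sigma$ in the conformal manifold $(M,[g])$.
\end{proposition}

\begin{proof}
By \eqref{ff} it suffices to prove this for $\mathring s$. For a fixed $\tg$, the tensor $\mathring s$ has weight $-q$ under changes of $\og$. Now let $g=-\dd r^2+h$, and suppose that $\sigma^{-2}g$ also has decay rate $q$. The transformation law of the Schouten tensor $P$ gives
\[
(\nabla\nabla\sigma+\sigma P)^\circ=\tfrac{1}{d-2}\,\sigma\,(\tT_\sigma)^\circ=O(r^{k-1}),
\]
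and likewise for $r$ in place of $\sigma$. Since $|\dd\sigma|^2=-1$ on $\Sigma$, we have $\sigma=r+r^{l+1}f$ with $l\geq1$. Moreover
\[
(\nabla\nabla+P)^\circ(r^{l+1}f)=l(l+1)\,r^{l-1}f\,(\dd r\otimes\dd r)^\circ+O(r^l).
\]
By induction we may take $l=k$. So the trace-free part of $\tau|_\Sigma$ changes by a multiple of $(\dd r\otimes\dd r)^\circ$, which does not affect $\mathring s$.
\end{proof}

\begin{remark}
For $k<m$, the fundamental form of order $k+1$ in \cite{BGW} is, in the gauge \eqref{nf}, a non-zero multiple of $\mathring h_k$ plus an expression in lower coefficients. It vanishes for $h^0$ by the main theorem of \cite{BGW}, so it is a multiple of our $\KK^{(k+1)}$. Similarly, for even $d$ the $d$th fundamental form of \cite{BG} is a multiple of $D$ plus an expression in lower coefficients.

Let $d=4$ and use the conventions of \cite{GK}. The tangential trace-free parts of the Weyl, Cotton and Bach tensors $C_{nanb}$, $A_{anb}$, $B_{ab}$ have leading terms $-\frac14\partial_r^2h$, $-\frac14\partial_r^3h$, $-\frac14\partial_r^4h$. Comparison with $h^0$ gives $C_{nanb}=\frac12\mathring s$ for $q=0$, and $A^\top_{anb}=-\frac32D$ for $q\geq1$. For $q\geq2$ it gives
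\[
\mathring\top(B)=-\tfrac12\,q(q+1)\,r^{q-2}\,\mathring s+O(r^{q-1}).
\]
For $q\leq2$ these formulas, with \eqref{c3} and \eqref{Jm}, reproduce the relations between fundamental forms and matter in \cite[Theorem 1]{GK}. The conditions on normal derivatives of $\tau$ found there involve higher Taylor coefficients, which Lemmas \ref{rec} and \ref{bianchi} govern to all orders.
\end{remark}

\subsection*{The dominant energy condition}

\begin{proposition}\label{rigid}
Suppose that $\tT$ obeys the dominant energy condition and that $\rho=o(r^{2m})$ locally uniformly over an open set $\mathcal U\subset\Sigma$. Then $\tT=0$ near $\mathcal U$.
\end{proposition}

\begin{proof}
The energy condition gives $r|J|_h\leq\rho$ and $-\rho\leq S\leq\rho$. Put $e=r^{-2m}\rho$ and $X=r^{1-2m}J$, so that $|X|_h\leq e$. Since $L=O(r)$ and $\tr S\leq m\rho$, equation \eqref{C1} gives
\[
\partial_re\leq Ce+\dv X .
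\]
Fix $x\in\mathcal U$ and a small $R$. Let $E(r)$ be the $h$-integral of $e$ over the $\og$-ball of radius $R-2r$ about $x$. For small $r$ the boundary of this ball moves inwards with $h$-speed at least $1$. The loss through the moving boundary therefore dominates the flux of $X$, and $E'\leq C'E$. As $E(r)\to0$ when $r\to0$, we get $E\equiv0$. Thus $\rho=0$ near $x$, and the energy condition forces $\tT=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $q>2d-4$ then $k>2m$, and Proposition \ref{rigid} applies. In general the energy condition passes to the limit and gives $-\mu\og\leq s\leq\mu\og$. By \eqref{c1} and \eqref{ff} this is \eqref{ineq}.

For the converse with $q<2d-4$, take the spacetime of Theorem \ref{th1}. The strict energy condition is open and conformally invariant, so it holds near $\Sigma$. The case $q=2d-4$ follows from Theorem \ref{th3}(a), whose proof does not use the present theorem.
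\end{proof}

\section{Matter fields with prescribed asymptotic data}\label{secmat}

In cases (a) and (b) the fields are forms $F^A$ of degree $p_A$, together with a positive function $\chi$ in case (b). Put $\sigma_A=k-2p_A$, which is $0$ in (a) and $\pm1$ in (b), and put $f_A=\chi^{2\sigma_A/k}$. With respect to $\tg$ the equations are
\begin{equation}\label{model}
\begin{gathered}
\dd F^A=0,\qquad \delta(f_AF^A)=0,\qquad \Box\chi=\tfrac12\sum_Af_A'(\chi)\langle F^A,F^A\rangle,\\
\tT=\sT[\dd\chi]+\sum_Af_A\,\sT[F^A].
\end{gathered}
\end{equation}
In case (a) we have $f_A=1$ and $\chi$ is omitted. In case (c), write the mass as $|z|$ with $z=m/2+i\nu$ and $\nu>0$. The equations are
\begin{equation}\label{kg}
\Box\phi^A=|z|^2\phi^A,\qquad
\tT=\sum_A\Big(\operatorname{Re}\,\dd\phi^A\otimes\dd\bar\phi^A-\tfrac12\big(\langle\dd\phi^A,\dd\bar\phi^A\rangle+|z|^2|\phi^A|^2\big)\tg\Big).
\end{equation}
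All three models are Lagrangian, so the matter equations imply that $\tT$ is conserved. All three obey the dominant energy condition.

\subsection*{Closed forms with prescribed stress}
For $0<c\leq m$ let
\[
\Delta_c=\{y\in[0,1]^m:\ \textstyle\sum_iy_i=c\}.
\]
For $c<m$ its relative interior is given by $0<y_i<1$. A vertex has at most one non-integer coordinate. So the vertices of $\Delta_p$ are the indicator vectors $1_I$ of the $p$-element sets $I$, and
\begin{equation}\label{mink}
\Delta_{p+t}=(1-t)\Delta_p+t\Delta_{p+1},\qquad 0<t<1 .
\end{equation}
For data with $j=0$ and $\mu>0$, the dominant energy condition and \eqref{c1} say exactly that the eigenvalues of $(s+\mu\og)/2\mu$ lie in $\Delta_{k/2}$. This is why forms of degree $k/2$ are the right fields.

\begin{lemma}\label{nash}
Let $1\leq p\leq m$, let $\mu>0$, and let $Y$ be a symmetric tensor on $\Sigma$ with $\tr Y=2p\mu$. Assume that $0<Y<2\mu\og$ if $p<m$, and that $Y=2\mu\og$ if $p=m$. Then there are finitely many exact $p$-forms $\beta^A$ with
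\[
\sum_A\langle i_\cdot\beta^A,i_\cdot\beta^A\rangle=Y,\qquad \tfrac12\sum_A|\beta^A|^2=\mu .
\]
\end{lemma}

\begin{proof}
The second identity is the trace of the first. For a symmetric endomorphism $X$ of $T_x\Sigma$, let $X^{(p)}$ be its extension to $\Lambda^p$ as a derivation, and put $\Phi(X)=\tr\exp X^{(p)}$. If $X$ is diagonal with entries $x_i$, and $x_I=\sum_{i\in I}x_i$, then $\nabla\Phi(X)$ is diagonal with entries $\sum_{I\ni i}e^{x_I}$.

We claim that $\nabla\Phi(X)=Y$ has a smooth solution. For $p=m$ take $X=\frac1m\log(2\mu)$. For $p<m$ we use the convexity argument familiar from toric moment maps \cite[\S4.2]{Fu}. The map $V\mapsto V^{(p)}$ is injective, so the Hessian
\[
\nabla^2\Phi(X)(V,V)=\int_0^1\tr\big(e^{tX^{(p)}}V^{(p)}e^{(1-t)X^{(p)}}V^{(p)}\big)\,\dd t
\]
is positive definite. Hence $\nabla\Phi$ is injective and a local diffeomorphism. Diagonalize $Y$. Its eigenvalue vector lies in the relative interior of $2\mu\Delta_p$, so it equals $\sum_Ic_I1_I$ with all $c_I>0$. On diagonal matrices,
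\[
\Phi(X)-\tr(XY)=\sum_I(e^{x_I}-c_Ix_I).
\]
This function is proper and bounded below, and its minimum solves the equation. The solution is unique, and it is smooth on $\Sigma$ by the inverse function theorem.

By Nash's theorem \cite{N56}, the metric $\og(e^X\cdot,\cdot)$ equals $\sum_{a=1}^N\dd\varphi^a\otimes\dd\varphi^a$ for some smooth functions $\varphi^a$. Let the $\beta^A$ be the forms $\dd\varphi^{a_1}\wedge\dots\wedge\dd\varphi^{a_p}$ with $a_1<\dots<a_p$. In an orthonormal coframe $\omega^i$ that diagonalizes $X$, the Cauchy--Binet formula gives
\[
\sum_A\beta^A\otimes\beta^A=\sum_Ie^{x_I}\omega^I\otimes\omega^I .
\]
Contracting $p-1$ pairs of indices gives $\nabla\Phi(X)=Y$.
\end{proof}

A \emph{pair} $(\beta,\eta)$ will mean an exact $p$-form and a coclosed $(p-1)$-form on $\Sigma$. Its \emph{flux} is the one-form $\langle\eta,i_\cdot\beta\rangle$. This is the mixed component of $\sT[\beta+\dd r\wedge\eta]$ for the metric $-\dd r^2+\og$. The next two proofs use two oscillations in quadrature, a device that goes back to \cite{N54}.

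\begin{lemma}\label{flux}
There is a constant $C=C(\Sigma,\og)$ such that every one-form $\mathcal J$ is the total flux of finitely many pairs with $\sum_A(|\beta^A|^2+|\eta^A|^2)\leq C\sup|\mathcal J|$.
\end{lemma}

\begin{proof}
Using a fixed partition of unity, we may assume that $\mathcal J=b\,\dd x^1$ in a chart, and that a fixed cutoff $\zeta$ equals $1$ near the support of $b$. Let $b_*=\sup|b|>0$. For $c\in\{0,\pi/2\}$ put $\vartheta=Nx^1+c$ and
\begin{align*}
\beta_c&=b_*^{1/2}N^{-1}\,\dd\big(\zeta\sin\vartheta\;\dd x^2\wedge\dots\wedge\dd x^p\big),\\
\sqrt{\og}\,\eta_c^\sharp&=b_*^{-1/2}N^{-1}\dv\big(\sqrt{\og}\,b\sin\vartheta\;\partial_1\wedge\dots\wedge\partial_p\big).
\end{align*}
On the support of $b$,
\[
\beta_c=b_*^{1/2}\cos\vartheta\;\dd x^1\wedge\dots\wedge\dd x^p,\qquad
\eta_c^\sharp=b_*^{-1/2}\big(b\cos\vartheta\;\partial_2\wedge\dots\wedge\partial_p+N^{-1}\sin\vartheta\;Z\big),
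\]
where $Z$ is independent of $c$ and $N$. Since $\sum_c\cos^2\vartheta=1$ and $\sum_c\sin\vartheta\cos\vartheta=0$, the total flux is exactly $b\,\dd x^1$. The bound holds once $N$ is large.
\end{proof}

\begin{lemma}\label{crit}
Let $d=2p$. Every trace-free tensor $\tau$ along $\Sigma$ that obeys the strict dominant energy condition equals $\sum_A\sT[\beta^A+\dd r\wedge\eta^A]$ for finitely many pairs.
\end{lemma}

\begin{proof}
Let $\tau_0=\dd r^2+\og/m$, which is trace-free and strictly dominant. Choose $\epsilon>0$ such that $\tau'=\tau-\epsilon\tau_0$ is strictly dominant.

\emph{Step 1: decomposition at a point $x$.} The function $\tau'(v,v)$ is proper on the future unit hyperboloid, and a minimum point is an eigenvector. In its rest frame $\tau'$ has energy $\mu'$, no flux, and stress $s'$ with $|s'|<\mu'$ and $\tr s'=\mu'$. The eigenvalues of $s'+\mu'$ lie in $2\mu'\Delta_p$. Hence $\tau'(x)$ is a finite sum of tensors $\sT[F]$, with each $F$ a simple spacelike $p$-form. The $p$-plane of such an $F$ meets $T^*_x\Sigma$ in dimension at least $p-1$. So $F=(\xi+b\,\dd r)\wedge\gamma$, where $\gamma$ is a simple tangential $(p-1)$-form and $\xi\neq0$ is tangential and orthogonal to the factors of $\gamma$.

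\emph{Step 2: uniform approximation.} Extend $\xi$, $\gamma$ and the multivectors $\xi^\sharp$, $\gamma^\sharp$ with constant coefficients in a chart at $x$, and keep $b$ and $|\xi|$ constant. For a cutoff $\zeta$ and $\vartheta=N\xi_ix^i+c$ with $c\in\{0,\pi/2\}$, put
\[
\beta_c=N^{-1}\dd(\zeta\sin\vartheta\,\gamma),\qquad
\sqrt{\og}\,\eta^\sharp_c=N^{-1}b\,|\xi|^{-2}\dv\big(\sqrt{\og}\,\zeta\sin\vartheta\;\xi^\sharp\wedge\gamma^\sharp\big).
\]
Then $\beta_c=\zeta\cos\vartheta\,\xi\wedge\gamma+O(N^{-1})$ and $\eta^\sharp_c=\zeta\cos\vartheta\,b\,\gamma^\sharp+O(N^{-1})$. Sum the stress tensors over $c$ and over the forms $F$ of Step 1. The result is $\zeta^2\tau'$, up to $O(N^{-1})$ and an error $\zeta^2o(1)$ as the chart shrinks. Now take a fine cover and cutoffs with $\sum\zeta^2=1$. For any $\epsilon'>0$ we obtain finitely many pairs whose total stress tensor is uniformly within $\epsilon'$ of $\tau'$.

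\emph{Step 3: removal of the error.} By Lemma \ref{flux} we can add pairs so that the total stress tensor $\tau''$ has exactly the flux of $\tau$ and satisfies $|\tau''-\tau'|\leq C\epsilon'$. Since $d=2p$, the tensor $\tau''$ is trace-free. Thus $\tau-\tau''=\epsilon\tau_0+O(\epsilon')$ is trace-free, has no flux, and is strictly dominant for small $\epsilon'$. Lemma \ref{nash} represents it by pairs with $\eta=0$.
\end{proof}

\subsection*{Formal solutions}
We look for power series $h$ and
\[
F^A=B^A+\dd r\wedge E^A,\qquad \chi=r^{k/2}u,\qquad \phi^A=r^zu^A,
\]
with $B^A$ and $E^A$ tangential. In each model the stress-energy tensor of the matter is then $r^{k-2}$ times a power series. Its coefficients $\rho_l$ and $\mathring S_l$ involve only coefficients of order at most $l-k$.

At stage $l$ we first choose $h_l$ by Lemma \ref{rec}, so that $\rho_l$ and $\mathring S_l$ of the metric equal those of the matter. At $l=m$ we put $\mathring h_m=D$ instead of matching $\mathring S_m$. We then find the order $l$ coefficients of the fields from their own equations. Two things must be checked:
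\begin{itemize}
\item[(i)] the matter equations can be solved at every order;
\item[(ii)] $\mathring S_m$ and $J_m$ of the metric equal those of the matter.
\end{itemize}
Granted these, apply Lemma \ref{bianchi} with $k=\infty$ to the difference of the two sides of the Einstein equations, which is conserved. It shows that these equations hold to infinite order.

\smallskip\noindent\emph{The form fields.} Put $a=d-k$ and $w_A=u^{2\sigma_A/k}$, with $w_A=1$ in case (a). With norms taken in $h$, a single form contributes
\begin{equation}\label{comp}
\begin{gathered}
\rho=\tfrac12r^kw\,(|B|^2+|E|^2),\qquad J=r^{k-1}w\,\langle E,i_\cdot B\rangle,\\
hS=r^kw\,\big(\langle i_\cdot B,i_\cdot B\rangle-\langle i_\cdot E,i_\cdot E\rangle-\tfrac12(|B|^2-|E|^2)h\big).
\end{gathered}
\end{equation}
In terms of $\mathcal E=r^{-a}w\sqrt h\,E^\sharp$ and $\mathcal B=r^{-a}w\sqrt h\,B^\sharp$, its equations are
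\[
\dd_\Sigma B=0,\qquad \partial_rB=\dd_\Sigma E,\qquad \partial_r\mathcal E=\dv\mathcal B,\qquad \dv\mathcal E=0 .
\]
Given a pair $(\beta,\eta)$, with $\eta=0$ if $a<0$, we solve them by
\begin{equation}\label{max}
B=\beta+\dd_\Sigma\int_0^rE\,\dd r,\qquad \mathcal E=\sqrt{\og}\,\eta^\sharp+\int\dv\mathcal B\,\dd r .
\end{equation}
The last integral is taken term by term, with no constant. These formulas determine $B_l$ and $E_l$ from $h_1,\dots,h_l$ and the lower coefficients of the fields. The only possible obstruction is a term $r^{-1}$ in $\dv\mathcal B$, which cannot occur if $a\leq0$. Note that $E|_\Sigma=\eta$ if $a=0$, and $E=O(r)$ otherwise.

\smallskip\noindent\emph{Case (a) with $k>m+1$.} Apply Lemma \ref{nash} to $Y=s+\mu\og$, and take $\eta^A=0$. By \eqref{comp} the fields have the required $\mu$ and $s$, and $j=0$. Since $a<0$, (i) holds. The matter has $\mathring S_m=0$ and $J_m=0$, so (ii) follows from \eqref{res} and \eqref{c3}.

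\smallskip\noindent\emph{Case (a) with $k=m+1$.} By \eqref{c1}, $\tau$ is trace-free, and we take the pairs of Lemma \ref{crit}. Since $a=0$, (i) holds. The matter has $\mathring S_m=0$ and $J_m=j$, so (ii) again follows from \eqref{res} and \eqref{c3}.

\smallskip\noindent\emph{Case (a) with $k<m$.} Here $m$ is odd, and $a$ is even with $2\leq a\leq m-1$. By Lemma \ref{flux}, choose pairs with total flux $\frac m2\dv D$. Replace them by $(\epsilon\beta,\epsilon^{-1}\eta)$, which leaves the flux unchanged. For small $\epsilon$, the parts of $\mu$ and $s+\mu\og$ not supplied by these pairs satisfy the hypotheses of Lemma \ref{nash}. Add the forms given by that lemma, with $\eta=0$. Since $E=O(r)$, the fields now have the required $\mu$ and $s$, and $j=0$.

An induction on the order shows that $h$ has no odd term below order $m$, that $B$ has no odd term below order $a+1$, and that $E$ has no even term below order $a$. Indeed, \eqref{max} preserves these parities. By \eqref{comp} they imply that $\rho$ and $S$ have no odd term below order $k+a+1=m+2$, and Lemma \ref{rec} then preserves the parity of $h$.

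The coefficient of $r^{-1}$ in $\dv\mathcal B$ is that of $r^{a-1}$ in $\dv(\sqrt hB^\sharp)$. It vanishes by parity, which proves (i). Also $\tr h_m=0$, and $\mathring S_m$ vanishes for both the metric and the matter. By \eqref{M} the metric has $J_m=\frac m2\dv D$. Since $k-1+a=m$ and $E_a=\eta$, the matter has $J_m=\sum_A\langle\eta^A,i_\cdot\beta^A\rangle$. These agree, which proves (ii).

\smallskip\noindent\emph{Case (b).} Here $k=2p+1>m+1$ and $p+1\leq m$. We give the dilaton a small share $\epsilon$ of the energy by putting $u_0=\sqrt{8\epsilon\mu}/k$. Its contribution to the data is the energy $\epsilon\mu$ and the stress $\epsilon\mu\og$. Put
\[
y=\frac{s+(1-2\epsilon)\mu\og}{2(1-\epsilon)\mu},\qquad \tr y=\frac{k/2-m\epsilon}{1-\epsilon}=:p+t .
\]
For small $\epsilon$ we have $0<y<\og$ and $0<t<1$.

We split $y=(1-t)y_++ty_-$ with $\tr y_+=p$ and $\tr y_-=p+1$. If $p+1=m$, take $y_-=\og$. Then $y_+<\og$, and $y_+>0$ because its trace is $m-1$. If $p+1<m$, we require $0<y_\pm<\og$. Such a splitting exists at each point by \eqref{mink}, since the relative interior of a sum of convex sets is the sum of their relative interiors. The conditions on $y_+$ are open and convex among tensors of trace $p$, so a partition of unity gives a smooth splitting.

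Put $\mu_+=(1-t)(1-\epsilon)\mu$ and $\mu_-=t(1-\epsilon)\mu$. Apply Lemma \ref{nash} to the tensors $2\mu_\pm u_0^{\mp2/k}y_\pm$, in degree $p$ for the upper sign and $p+1$ for the lower sign. Together with the dilaton, the resulting forms have the required $\mu$ and $s$, and $j=0$. Property (i) for the forms, and property (ii), hold as in the first case.

It remains to solve the dilaton equation. On functions,
\begin{equation}\label{box}
\Box=-\theta^2+(m-\tr L)\theta+r^2\Delta_h ,
\end{equation}
so the equation is
\[
\Big[-(\theta+\tfrac k2)^2+(m-\tr L)(\theta+\tfrac k2)+r^2\Delta_h\Big]u=\frac1k\sum_A\sigma_Au^{2\sigma_A/k-1}\big(|B^A|^2-|E^A|^2\big).
\]
At order zero this says $(2m-k)\epsilon\mu=\mu_+-\mu_-$, which holds by the definition of $t$. At order $l\geq1$, after moving all terms to the left, the coefficient of $u_l$ is
\[
(\tfrac k2+l)(m-\tfrac k2-l)+\tfrac k2(m-\tfrac k2)-\frac{1-\epsilon}{2\epsilon}\ \leq\ \frac{m^2}{2}-\frac{1-\epsilon}{2\epsilon}.
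\]
For $\epsilon<1/(m^2+1)$ this is negative for all $l$, which proves (i).

\smallskip\noindent\emph{Case (c).} Here $k=m$ is odd, so admissible dominant data have $s=0$, $j=0$ and $\mu>0$. By \eqref{box}, the coefficient of $u^A_l$ in the Klein--Gordon equation is $-l(l+2i\nu)$. So $u^A_0$ is free and (i) holds. Write $u_0^A=c_Ae^{i\vartheta_A}$ with $c_A>0$. From \eqref{kg} we find $S=O(r^{m+1})$, $J=O(r^m)$ and
\[
\rho_m=|z|^2\sum_Ac_A^2,\qquad J_m=\tfrac m4\,\dd\sum_Ac_A^2+\nu\sum_Ac_A^2\,\dd\vartheta_A .
\]
In view of \eqref{Jm}, it suffices to arrange $\sum c_A^2=\mu/|z|^2$ and $\sum c_A^2\,\dd\vartheta_A=\mu\,\omega/|z|^2$ for a given one-form $\omega$. Embed $\Sigma$ in $\mathbb R^n$ and write $\omega=\sum_{i=1}^nb_i\,\dd x^i$. For large $N$, take $2n$ fields with
\[
\vartheta_{i,\pm}=\pm Nx^i,\qquad c_{i,\pm}^2=\frac{\mu}{|z|^2}\Big(\frac1{2n}\pm\frac{b_i}{2N}\Big).
\]
These have both properties, so the data are attained and (ii) holds.

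\subsection*{Exact solutions}

\begin{proof}[Proof of Theorem \ref{th3}]
Use Borel's lemma to sum the series for $h$, for $\int_0^rE^A\dd r$ and for the scalar fields. This gives a smooth metric $g_*=-\dd r^2+h$, exact forms $F_*^A$ and scalars $u_*$ that solve all equations up to flat errors. We look for
\[
\tg=r^{-2}g,\qquad g=g_*+v,\qquad F^A=F^A_*+\dd(r\alpha^A),\qquad u=u_*+u',
\]
with $U=(v,\alpha^A,u')$ flat. Let $\nabla^*$ be the connection of $g_*$, and put $W_A=r^{-a}w_A$. Define
\[
V_a=g_{ab}\,g^{cd}\big(\Gamma(g)-\Gamma(g_*)\big)^b_{cd},\qquad \psi^A_{c\dots}=-g^{ab}\nabla^*_a(r\alpha^A)_{bc\dots},
\]
with $\psi^A=0$ if $p_A=1$. The equation $\delta_{\tg}(f_AF^A)=0$ is equivalent to $\delta_g(W_AF^A)=0$. Consider the scalar field equations together with the reduced equations
\begin{align}
\widetilde{\Ric}_{ab}-m\tg_{ab}-\widetilde\nabla_{(a}V_{b)}&=\tT_{ab}-\tfrac1{m-1}(\tr_{\tg}\tT)\,\tg_{ab}, \label{redE}\\
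W_A^{-1}\delta_g(W_AF^A)+\dd\psi^A&=0, \label{redM}
\end{align}
where $\tT$ is given by \eqref{model} or \eqref{kg}.

Multiply \eqref{redE} by $r^2$ and \eqref{redM} by $r$, and divide the scalar equations by $r^{k/2}$ or $r^z$. The gauge terms make the second order part of each equation a non-zero constant times $r^2g^{ab}\partial_a\partial_b$, applied to its own unknown. No second derivative of $v$ enters \eqref{redM}, because $\psi^A$ is defined with $\nabla^*$. All other terms are smooth functions of $(r,x,U,r\partial U)$, up to $r=0$, for small $U$. To see this, note that $F^A$, $r\,\dd\log W_A$ and $r^{2-k}\tT$ are such functions, and that the Christoffel symbols of $\tg$ and $g$ differ by $r^{-1}$ times a smooth function of $(r,x,v)$. The system therefore has the form \eqref{wave}, and $U=0$ solves it up to a flat error. Proposition \ref{hintz} gives a flat solution $U$.

We now remove the gauge terms. The form $\omega=\dd\psi^A$ is flat and closed. Applying $\delta_gW_A$ to \eqref{redM} gives $\delta_g(W_A\omega)=0$. Hence
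\[
r^2(\dd\delta_g+\delta_g\dd)\,\omega-r^2\,\dd\big(i_{\nabla\log W_A}\omega\big)=0 .
\]
This is a linear homogeneous system of the form \eqref{wave}, so $\omega=0$. Thus all matter equations hold, and $\tT$ is conserved. The contracted Bianchi identity applied to \eqref{redE} then gives
\[
\widetilde\nabla^b\widetilde\nabla_bV_a+\widetilde{\Ric}_a{}^bV_b=0 .
\]
This is again of the form \eqref{wave}, and $V$ is flat, so $V=0$. We have an exact solution near $\Sigma$. It has the same Taylor series as the formal one, and hence the same asymptotic data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $q=0$ or $q=2$. Define $\mathring s$ by \eqref{ff} and $\tr s$ by \eqref{c1}. Put $j=0$ for $q=0$, and $j=\frac32\dv D$ for $q=2$. The data are admissible, and they are dominant when $\mu$ is a large constant. Apply Theorem \ref{th3}(a), and note that the field strengths are exact.
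\end{proof}

\section{Conclusions}

The constraints \eqref{c1}--\eqref{c3} characterize the asymptotic data of smooth asymptotically de Sitter spacetimes in all dimensions $d\geq4$ and for all decay rates. The dominant energy condition leaves the finite range $-1\leq q\leq2d-4$. In four dimensions and for $q\geq0$, the Einstein equations coupled to scalar and form fields impose no further condition on admissible dominant data.

Three questions are not settled here.
\begin{itemize}
\item We have not decided which data on the boundary of the dominant energy cone are attained, apart from those with $q=2d-4$ and $\mu>0$.
\item For odd $q\leq d-5$ in even dimensions, and for $q\leq d-2$ in odd dimensions, we realize the data only by a stress-energy tensor obeying the energy condition, and not by a specific field theory.
\item The number of fields in Theorem \ref{th3} is finite, but we have not tried to minimize it.
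\end{itemize}

\end{document}
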